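\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\smax{s_{\operatorname{max}}}
\def\scut{s_{\operatorname{cut}}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}

\theoremstyle{plain}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\title{Cut locus, distance and injectivity radius of the Taub--NUT metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study shortest paths of the Ricci-flat Taub--NUT metric on $\R^4$. We determine the cut time of every geodesic and the cut locus of every point. For a point other than the centre, the cut locus is an explicit closed domain of a hyperplane, diffeomorphic to a three-dimensional half-space. We also reduce the distance between any two points to one monotone scalar equation, and we compute the injectivity radius of the space.
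\end{abstract}

\section{\label{sec-intro}Introduction}

Consider the space $\CC^2$ with the Hermitian product $\la z,w\ra=z_1\bar w_1+z_2\bar w_2$ and the metric
\begin{equation}
\label{eq-metric}
g=(1+r)\,|dz|^2-\frac{2+r}{1+r}\,\bigl(\im\la dz,z\ra\bigr)^2,\qquad r=|z|^2 .
\end{equation}
Up to a constant factor this is the Taub--NUT gravitational instanton of S.~W.~Hawking~\cite{hawking}. It is complete, Ricci-flat and K\"ahler, but not flat~\cite{lebrun}. We ask which of its geodesics are shortest paths.

The geodesic flow itself is well understood. G.~W.~Gibbons and N.~S.~Manton~\cite{gibbons-manton} found a conserved vector of Runge--Lenz type and showed that geodesics project to conics in $\R^3$. The hidden symmetry, and the link with the Kepler problem and the harmonic oscillator, were studied by L.~Gy.~Feh\'er and P.~A.~Horv\'athy~\cite{feher-horvathy} and by T.~Iwai and N.~Katayama~\cite{iwai-katayama}. The distance from the centre $z=0$ is elementary, and B.~Weber~\cite{weber} obtained it for a larger family of toric metrics. These results do not tell when a geodesic issuing from any other point stops minimizing.

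Explicit cut loci are rare outside symmetric spaces, see M.~Berger's book~\cite{berger}. They are known for ellipsoids (J.~Itoh and K.~Kiyohara~\cite{itoh-kiyohara}) and for Berger spheres (T.~Sakai~\cite{sakai}, A.~V.~Podobryaev and Yu.~L.~Sachkov~\cite{podobryaev-sachkov}). We are not aware of a complete non-flat Ricci-flat manifold for which the cut loci of all points have been found.

We solve this problem for the metric~(\ref{eq-metric}). The cut locus of a point $a\ne0$ consists of the points $z$ for which $\rho=-\la z,a\ra$ is real and positive and
$$
\rho\left(\frac{3s}{\sinh s}+\cosh s-2\rho\right)\geqslant2,\quad\text{where}\quad
\cosh s=\rho+\sqrt{1+|a|^2+|z|^2+\rho^2}.
$$
Two shortest paths arrive at such a point if the inequality is strict. If it is an equality, there is one shortest path and its endpoints are conjugate. We find the cut time of each geodesic and the distance between any two points. The injectivity radius of the space turns out to be $\alpha+\sinh\alpha\cosh\alpha\approx1.749$, where $\sinh^2\alpha+3\alpha\tanh\alpha=2$.

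As in the treatment of Berger spheres in~\cite{podobryaev-sachkov}, we bound the cut time by the time at which a geodesic meets its mirror image, and we compare this bound with the conjugate time. Two further observations make the comparison possible here. In suitable coordinates the exponential map sends each Hopf circle to itself. Its Jacobian in these coordinates is a positive multiple of a quadratic trinomial.

Section~\ref{sec-problem} contains the Hamiltonian form of the problem, and Section~\ref{sec-solution} its integration. In Section~\ref{sec-exp} we introduce the coordinates just mentioned. Sections~\ref{sec-maxwell} and~\ref{sec-conjugate} deal with the Maxwell time and the conjugate time. The theorems on the cut locus and the cut time are proved in Section~\ref{sec-cut}, and those on the distance and the injectivity radius in Section~\ref{sec-distance}.

\section{\label{sec-problem}Riemannian problem on the Taub--NUT space}

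The orbits of the action $z\mapsto e^{i\varphi}z$ are called \emph{Hopf circles}. Split a tangent vector into its component $dz_v$ along $iz$ and its Euclidean orthogonal complement $dz_h$. Then
\begin{equation}
\label{eq-split}
g=(1+r)\,|dz_h|^2+\frac{|dz_v|^2}{1+r}.
\end{equation}
Let $x\in\R^3$ be the image of $z$ under the Hopf map, so that $|x|=r$ and $|dx|^2=4r|dz_h|^2$. We get the familiar form
$$
4g=V|dx|^2+V^{-1}\theta^2,\qquad V=1+\frac1{|x|},\qquad \theta=\frac2r\im\la dz,z\ra .
$$
Other positive values of the mass parameter give homothetic metrics. All unitary and antiunitary maps of $\CC^2$ are isometries of $g$.

We identify covectors with vectors $p\in\CC^2$ by means of $\re\la\cdot,\cdot\ra$. By~(\ref{eq-split}), the geodesic flow has the Hamiltonian
$$
H=\frac{|p|^2+(2+r)m^2}{2(1+r)},\qquad m=\re\la p,iz\ra=\im\la p,z\ra .
$$
The momentum $m$ is a first integral. Geodesics parametrized by arc length $t$ lie on the level $H=\frac12$, where $|m|<1$.

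\begin{Def}
\emph{The cut time} of a geodesic issuing from $a$ is the supremum of those $t$ for which it is a shortest path on $[0,t]$. The points reached at finite cut times form \emph{the cut locus} $\Cut(a)$.
\end{Def}

We use the following standard facts about complete manifolds~\cite[Chapter~13]{docarmo}. A geodesic does not minimize beyond a conjugate point, nor beyond a point where it meets another geodesic of the same length issuing from $a$. A point $z\neq a$ belongs to $\Cut(a)$ if and only if it is joined to $a$ by two shortest paths or is conjugate to $a$ along a shortest path.

\section{\label{sec-solution}Solution of the Hamiltonian system}

Fix the initial point $a$. Throughout the paper
$$
C=\cosh s,\qquad S=\sinh s .
$$
The next statement is a form of the known reduction to an oscillator (cf.~\cite{iwai-katayama}). We derive it in the notation needed below.

\begin{Proposition}
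\label{prop-geodesics}
Geodesics issuing from $a$ correspond bijectively to the points of the ellipsoid
$$
E=\{v\in\CC^2\ |\ |v|^2+n^2=1+|a|^2\},\qquad n=\im\la v,a\ra .
$$
The geodesic corresponding to $v$ and its arc length are
\begin{equation}
\label{eq-geodesic}
z(s)=e^{i\Phi(s)}w(s),\qquad w(s)=Ca+Sv,
\end{equation}
\begin{equation}
\label{eq-integrals}
\Phi(s)=n\int_0^s(2+|w|^2)\,ds,\qquad t(s)=\sqrt{1+n^2}\int_0^s(1+|w|^2)\,ds .
\end{equation}
\end{Proposition}

\begin{proof}
On the level $H=\frac12$, the flow of $H$ becomes the flow of
$$
(1+r)\left(H-\tfrac12\right)=\tfrac12\bigl(|p|^2+(2+r)m^2-1-r\bigr)
$$
after the change of time $dt=(1+r)\,d\sigma$. The latter flow is
$$
\frac{dz}{d\sigma}=p+(2+r)m\,iz,\qquad \frac{dp}{d\sigma}=(1-m^2)z+(2+r)m\,ip .
$$
Put $k=\sqrt{1-m^2}$ and $s=k\sigma$. Define $\Phi$ by $d\Phi=(2+r)m\,d\sigma$, $\Phi(0)=0$, and let $w=e^{-i\Phi}z$. Denoting $d/ds$ by a dot, we obtain
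$$
\dot w=k^{-1}e^{-i\Phi}p,\qquad \ddot w=w .
$$
Hence $w=Ca+Sv$ with $v=p(0)/k$. Moreover, $n=m/k$ and $k^{-2}=1+n^2$, which gives~(\ref{eq-integrals}). The equation $H=\frac12$, divided by $k^2$, takes the form
\begin{equation}
\label{eq-energy}
|\dot w|^2-|w|^2=1-n^2 .
\end{equation}
At $s=0$ this means $v\in E$. Conversely, $v\in E$ determines the unit covector $p(0)=v/\sqrt{1+n^2}$.
\end{proof}

The function $t(s)$ is a diffeomorphism of $[0,\infty)$. So we may regard the exponential map as $\Exp(v,s)=z(s)$, defined on $E\times(0,\infty)$.

If $a=0$, then $n=0$ and $z(s)=Sv$ with $|v|=1$. Thus the cut locus of the centre is empty. From now on $a\ne0$.

\section{\label{sec-exp}The exponential map and the Hopf circles}

For $w\in\CC^2$ we put
$$
A=|a|^2+|w|^2,\qquad B+ib=\la w,a\ra,\qquad \rho=|\la w,a\ra|,\qquad \Gamma=\sqrt{1+A+\rho^2}.
$$
The quantities $A$, $\rho$, $\Gamma$ are constant on each Hopf circle. Since $A\geqslant2\rho$, we have
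\begin{equation}
\label{eq-gamma}
\Gamma\geqslant1+\rho ,
\end{equation}
with equality exactly on the Hopf circle through $a$.

\begin{Proposition}
\label{prop-chart}
The map $(v,s)\mapsto w=Ca+Sv$ is a diffeomorphism of $E\times(0,\infty)$ onto $\CC^2\setminus\{a\}$. In terms of $w$,
\begin{equation}
\label{eq-inverse}
C=\Gamma-B,\qquad n=\frac bS .
\end{equation}
\end{Proposition}

\begin{proof}
Let $s>0$ and $v=(w-Ca)/S$. Then $n=b/S$ and $|v|^2-|a|^2=(A-2BC)/S^2$. Therefore $v\in E$ if and only if
\begin{equation}
\label{eq-A}
A-2BC=S^2(1-n^2).
\end{equation}
Since $S^2(1-n^2)=C^2-1-b^2$, this is the equation $(C+B)^2=\Gamma^2$. As $C+B>-\rho>-\Gamma$, it is equivalent to $C=\Gamma-B$. By~(\ref{eq-gamma}), $\Gamma-B\geqslant1$, with equality only for $w=a$. So each $w\ne a$ has exactly one preimage, and it depends smoothly on $w$.
\end{proof}

We now consider $s$, $n$, $\Phi$, $t$ as functions of $w\ne a$. The exponential map becomes
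$$
\Exp(w)=e^{i\Phi(w)}w .
$$
In particular, the geodesics from $a$ to a point $z$ correspond to certain points of the Hopf circle through $z$. Let us introduce the functions
$$
y=\frac{n^2C-B}{1+n^2},\qquad Q=\frac{s+SC}2-Sy,\qquad \kappa(s)=\frac{3s}{2S}+\frac C2 .
$$
They satisfy
\begin{equation}
\label{eq-sQ}
s+Q=S(\kappa-y).
\end{equation}

\begin{Proposition}
\label{prop-formulas}
We have $Q>0$ and
\begin{equation}
\label{eq-tPhi}
t=(1+n^2)^{3/2}Q,\qquad \Phi=ns+n(1+n^2)Q .
\end{equation}
\end{Proposition}

\begin{proof}
By~(\ref{eq-energy}), the function $r=|w|^2$ satisfies $\ddot r=4r+2(1-n^2)$ along a geodesic. From $\dot w(0)=(w-Ca)/S$ and $\dot w(s)=(Cw-a)/S$ we get, using~(\ref{eq-A}),
$$
\dot r(s)-\dot r(0)=\frac{2(AC-2B)}S=4SB+2(1-n^2)SC .
$$
Since $B=n^2C-(1+n^2)y$, it follows that
$$
\int_0^s(1+r)\,ds=\frac{1+n^2}2\,s+SB+\frac{1-n^2}2\,SC=(1+n^2)Q .
$$
The left-hand side is positive, and~(\ref{eq-integrals}) gives~(\ref{eq-tPhi}).
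\end{proof}

\begin{Lemma}
\label{lemma-y}
The inequality $2y\leqslant C-1$ holds. It is an equality exactly on the Hopf circle through $a$.
\end{Lemma}

\begin{proof}
Inequality~(\ref{eq-gamma}) reads $C-1+B\geqslant\rho$. Square it, use $\rho^2=B^2+n^2(C^2-1)$ and divide by $C-1$. We obtain $C-1+2B\geqslant n^2(C+1)$, that is, $(1+n^2)(C-1-2y)\geqslant0$. These steps preserve the case of equality.
\end{proof}

\section{\label{sec-maxwell}Maxwell time}

\begin{Def}
Let $\la w,a\ra\ne0$ and $\varphi=\arg\la w,a\ra\in(-\pi,\pi]$. \emph{The phase} of the geodesic segment corresponding to $w$ is
$$
\chi=\varphi+\Phi .
$$
\end{Def}

The endpoint $z$ of this segment satisfies $\la z,a\ra=\rho e^{i\chi}$.

Suppose that $n>0$. Then $b=nS>0$, so $\varphi\in(0,\pi)$ for all $s>0$. Along the geodesic we have
$$
\dot\varphi=\frac{n|a|^2}{\rho^2}>0,\qquad \dot\Phi\geqslant2n .
$$
Hence $\chi$ increases from $0$ to $+\infty$. If $n<0$, it decreases from $0$ to $-\infty$ in the same way.

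\begin{Def}
For $n\ne0$, \emph{the Maxwell time} $\smax(v)$ is the unique positive root of the equation $|\chi(s)|=\pi$.
\end{Def}

\begin{Proposition}
\label{prop-maxwell}
A geodesic with $n\ne0$ meets another geodesic of the same length at $s=\smax$. Consequently, the phase of a shortest path satisfies $|\chi|\leqslant\pi$ whenever it is defined.
\end{Proposition}

\begin{proof}
For $z=z(\smax)$ the number $\la z,a\ra$ is real. So there is an orthonormal basis of $\CC^2$ in which both $a$ and $z$ have real coordinates. Complex conjugation in this basis is an isometry fixing $a$ and $z$. It changes the sign of $n$, and therefore sends our geodesic to a different one. Thus the geodesic does not minimize for $s>\smax$. Finally, if $n=0$, the phase can only be $0$ or $\pi$.
\end{proof}

\section{\label{sec-conjugate}Conjugate time}

In this section and the next one, a prime denotes the derivative along the action $w\mapsto e^{i\varphi}w$.

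\begin{Proposition}
\label{prop-jacobian}
The Jacobian of the map $w\mapsto\Exp(w)$ is
$$
1+\Phi'=(1+n^2)^2J,\qquad\text{where}\quad J=1-\kappa(s)\,y+y^2 .
$$
\end{Proposition}

\begin{proof}
The differential of this map is $\xi\mapsto e^{i\Phi}(\xi+d\Phi(\xi)\,iw)$. Its real determinant is $1+d\Phi(iw)=1+\Phi'$.

We have $\Gamma'=0$, $B'=-b=-nS$ and $b'=B$. Differentiating~(\ref{eq-inverse}), we find
$$
s'=n,\qquad n'=\frac{B-n^2C}S=-\frac{(1+n^2)y}S .
$$
The definitions of $y$ and $Q$ then give
$$
y'=nS-\frac{2ny(C-y)}S,\qquad Q'=nC^2-nCy-Sy'=n(1+Cy-2y^2).
$$
By~(\ref{eq-tPhi}),
$$
\frac{1+\Phi'}{1+n^2}=1-\frac yS(s+Q)+n^2\left(1+Cy-2y^2-\frac{3yQ}S\right).
$$
It remains to substitute~(\ref{eq-sQ}) and $3Q/S=\kappa+C-3y$. The right-hand side becomes $J+n^2J$.
\end{proof}

The following proposition is the main step. It implies that the Maxwell time is strictly less than the first conjugate time.

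\begin{Proposition}
\label{prop-main}
If $n\ne0$ and $J\leqslant0$, then $|\chi|>\pi$.
\end{Proposition}

\begin{proof}
By complex conjugation we may assume that $n>0$. The inequality $J\leqslant0$ implies $y>0$ and $\kappa-y\geqslant1/y$. Put
$$
X=\frac{nS}y=\frac by>0 .
$$
Proposition~\ref{prop-formulas} and formula~(\ref{eq-sQ}) give
$$
\Phi>n(s+Q)=nS(\kappa-y)\geqslant X .
$$
So it suffices to show that the angle $\vartheta=\pi-\varphi\in(0,\pi)$ is less than $X$. This is clear if $X\geqslant\pi$, so let $X<\pi$.

Since $-B=y-n^2(C-y)$ and $n=b/S$, we have
$$
\cot\vartheta=-\frac Bb=\frac1X-\frac{y(C-y)}{S^2}\,X .
$$
The function $y(C-y)$ increases for $y\leqslant C/2$. By Lemma~\ref{lemma-y},
$$
y(C-y)\leqslant\frac{C-1}2\cdot\frac{C+1}2=\frac{S^2}4 .
$$
Therefore
$$
\cot\vartheta\geqslant\frac1X-\frac X4>\frac1X-\frac X3>\cot X ,
$$
where the last inequality follows from the power series of $X\cot X$ on $(0,\pi)$. Hence $\vartheta<X$.
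\end{proof}

Now let $n=0$. Then $\Phi=0$, $\Exp(w)=w$ and $y=-B$. If $B\geqslant0$, then $J>0$. Otherwise $w$ lies in the open half-hyperplane
$$
\Pi=\left\{-\rho\,\frac a{|a|^2}+u\ \Big|\ \rho>0,\ \la u,a\ra=0\right\}.
$$
On $\Pi$ we have
\begin{equation}
\label{eq-JPi}
J=\rho\left(\rho+\frac1\rho-\kappa(s)\right),\qquad
C=\rho+\sqrt{1+|a|^2+\frac{\rho^2}{|a|^2}+|u|^2+\rho^2}.
\end{equation}

\begin{Lemma}
\label{lemma-Pi}
$(1)$ The function $\kappa$ has positive derivative on $(0,\infty)$ and increases from $2$ to $+\infty$.\\
$(2)$ At the points of $\Pi$ with $\rho\geqslant1$ we have $J<0$.\\
$(3)$ There is a smooth function $\rho_c(u)\in(0,1)$ such that on $\Pi$ the sign of $J$ is the sign of $\rho_c(u)-\rho$. It depends only on $|u|$, decreases in $|u|$, and satisfies $|u|\rho_c(u)\to2$ as $|u|\to\infty$.
\end{Lemma}

\begin{proof}
(1) We have $2S^2\,d\kappa/ds=S^3-3(sC-S)$. This expression vanishes at $s=0$, and its derivative $3S(SC-s)$ is positive. The limits of $\kappa$ are evident.

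(2) By Lemma~\ref{lemma-y}, $C\geqslant1+2\rho\geqslant3$. The function $\frac C2+\frac3{2C}$ increases for $C\geqslant3$, and $s/S>1/C$. Hence
$$
\kappa>\frac C2+\frac3{2C}\geqslant\rho+\frac12+\frac3{2(1+2\rho)}\geqslant\rho+\frac1{2\rho}+\frac1{2\rho}.
$$

(3) Fix $u$. By~(\ref{eq-JPi}), $s$ increases with $\rho$. So $\kappa(s)-\rho-1/\rho$ has positive derivative in $\rho$ on $(0,1)$. It tends to $-\infty$ as $\rho\to0$ and is positive for $\rho\geqslant1$. Thus it has a unique zero $\rho_c(u)$, which is smooth by the implicit function theorem. The remaining claims hold because $\kappa(s)$ increases with $|u|$ and is asymptotic to $|u|/2$, uniformly in $\rho\in(0,1)$.
\end{proof}

\section{\label{sec-cut}Cut locus}

Consider a Hopf circle with $\rho>0$, parametrized by $\varphi\in(-\pi,\pi]$. On it $\chi$ is a function of $\varphi$, odd on $(-\pi,\pi)$, with $\chi(0)=0$, $\chi(\pi)=\pi$ and
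$$
\chi'=(1+n^2)^2J .
$$
If the circle passes through $a$, the value $\varphi=0$ corresponds to the constant path. The function $\chi$ is continuous there, because $s\to0$ and $n$ is bounded on $E$. Let $\varphi_*$ be the smallest root of the equation $\chi(\varphi)=\pi$ in $(0,\pi]$.

\begin{Proposition}
\label{prop-circle}
$(1)$ The function $\chi$ increases on $[0,\varphi_*]$ from $0$ to $\pi$, and $\chi>\pi$ on $(\varphi_*,\pi)$.\\
$(2)$ We have $\varphi_*<\pi$ if and only if $J<0$ at the point $\varphi=\pi$.
\end{Proposition}

\begin{proof}
(1) For $\varphi\in(0,\pi)$ we have $n>0$ and $\chi>0$. By Proposition~\ref{prop-main}, $\chi'>0$ at each such point where $\chi\leqslant\pi$. This gives the monotonicity. If $\varphi_*<\pi$, then $\chi$ crosses the level $\pi$ upwards at $\varphi_*$. It cannot come back to this level inside $(\varphi_*,\pi)$, since at the first return we would have $\chi'\leqslant0$.

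(2) If $J<0$ at $\varphi=\pi$, then $\chi>\pi$ just to the left of $\pi$, so $\varphi_*<\pi$. If $J>0$, then $\chi<\pi$ there, and (1) gives $\varphi_*=\pi$.

Let $J=0$ at $\varphi=\pi$. By Lemma~\ref{lemma-Pi}(3), this point of $\Pi$ is a limit of points of $\Pi$ with $J>0$. On the Hopf circles through those points, $\chi\leqslant\pi$ for all $\varphi\in(0,\pi)$. By continuity the same holds on our circle, and (1) gives $\varphi_*=\pi$.
\end{proof}

\begin{Theorem}
\label{theorem-cut-locus}
The cut locus of a point $a\ne0$ is
$$
\Cut(a)=\left\{-\rho\,\frac a{|a|^2}+u\ \Big|\ \la u,a\ra=0,\ \rho\geqslant\rho_c(u)\right\}.
$$
It is diffeomorphic to a closed half-space of $\R^3$.\\
$(1)$ If $\rho>\rho_c(u)$, the point is joined to $a$ by exactly two shortest paths. They are mirror images of each other, and their endpoints are not conjugate.\\
$(2)$ If $\rho=\rho_c(u)$, the shortest path is unique, and its endpoints are conjugate.
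\end{Theorem}

By~(\ref{eq-JPi}), the condition $\rho\geqslant\rho_c(u)$ is the inequality given in the Introduction.

\begin{proof}
Let $z\ne a$. The metric is complete, so a shortest path from $a$ to $z$ exists. It corresponds to a point $w$ of the Hopf circle through $z$ (to $w=0$ if $z=0$). We consider three cases.

1. Let $\la z,a\ra=0$. Then $n=\Phi=y=0$ and $J=1$ on the whole circle. So there is only one geodesic from $a$ to $z$, and its endpoints are not conjugate. Hence $z\notin\Cut(a)$.

2. Let $\la z,a\ra=\rho e^{i\chi_0}$ with $\rho>0$ and $|\chi_0|<\pi$. By Proposition~\ref{prop-maxwell}, a shortest path has phase $\chi_0$. By Proposition~\ref{prop-circle}, exactly one point of the circle has this phase. At that point $J>0$: for $\chi_0\ne0$ this is Proposition~\ref{prop-main}, and for $\chi_0=0$ we have $y=-\rho<0$. Hence $z\notin\Cut(a)$.

3. Let $z\in\Pi$. A shortest path has phase $\pm\pi$. By Proposition~\ref{prop-circle}, it corresponds to $\varphi=\pi$, that is, to $w=z$, or to $\varphi=\pm\varphi_*$.

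If $J(z)\geqslant0$, then $\varphi_*=\pi$, so the shortest path is unique. Its endpoints are conjugate exactly when $J(z)=0$.

If $J(z)<0$, then $\varphi_*<\pi$. Along the geodesic corresponding to $w=z$, the function $J$ is positive for small $s$ and negative at the end. This geodesic has passed a conjugate point and is not shortest. The two geodesics with $\varphi=\pm\varphi_*$ are mirror images and have equal lengths, so both are shortest. Their endpoints are not conjugate by Proposition~\ref{prop-main}.

It remains to apply Lemma~\ref{lemma-Pi}(3).
\end{proof}

\begin{Theorem}
\label{theorem-cut-time}
Let $a\ne0$, $v\in E$ and $\beta=\re\la v,a\ra$. The cut time of the geodesic~$(\ref{eq-geodesic})$ is as follows.\\
$(1)$ If $n\ne0$, it equals $t(\smax)$, where $\smax$ is the unique positive root of
$$
\bigl|\arg\bigl(|a|^2C+(\beta+in)S\bigr)+\Phi(s)\bigr|=\pi .
$$
$(2)$ If $n=0$ and $\beta\geqslant-|a|^2$, it is infinite.\\
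$(3)$ If $n=0$ and $\beta<-|a|^2$, it equals the first conjugate time $t(\scut)$. Here $\scut$ is the unique solution of
$$
\kappa(s)=\rho+\frac1\rho,\qquad \rho=-\beta S-|a|^2C>0 .
$$
\end{Theorem}

\begin{proof}
By cases 1 and 2 of the previous proof, a segment with $\rho=0$ or with $|\chi|<\pi$ is the shortest path between its endpoints. Together with Proposition~\ref{prop-maxwell}, this proves (1). In case (2) we have $B=|a|^2C+\beta S>0$ for all $s$, so $\chi\equiv0$.

In case (3) the function $-B$ increases from $-|a|^2$ to $+\infty$. While $-B\leqslant0$, the geodesic is shortest. Afterwards it lies in $\Pi$, with $\rho=-B$. By Lemma~\ref{lemma-Pi}, the function $\kappa(s)-\rho-1/\rho$ increases from $-\infty$ while $\rho<1$, and is positive for $\rho\geqslant1$. So $J$ vanishes exactly once and changes sign from positive to negative. By case 3 of the previous proof, the geodesic is shortest exactly up to this moment.
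\end{proof}

\begin{Corollary}
The centre is the only point with empty cut locus. The rays issuing from $a\ne0$ are exactly the geodesics with $\im\la v,a\ra=0$ and $\re\la v,a\ra\geqslant-|a|^2$.
\end{Corollary}

\section{\label{sec-distance}Distance and injectivity radius}

\begin{Theorem}
\label{theorem-distance}
Let $a\ne z$, and write $\la z,a\ra=\rho e^{\pm i\chi_0}$ with $\chi_0\in[0,\pi]$ (put $\chi_0=0$ if $\rho=0$). For $\varphi\in[0,\pi]$ define $s\geqslant0$, $n$ and $I$ by
$$
\cosh s=\sqrt{1+|a|^2+|z|^2+\rho^2}-\rho\cos\varphi,\qquad n=\frac{\rho\sin\varphi}{\sinh s},
$$
$$
I=\frac{1+n^2}2\,s+\left(\rho\cos\varphi+\frac{1-n^2}2\cosh s\right)\sinh s .
$$
Then the distance between $a$ and $z$ is
$$
d(a,z)=I\sqrt{1+n^2},
$$
evaluated at the smallest root $\varphi$ of the equation
$$
\varphi+n(s+I)=\chi_0 .
$$
The left-hand side of this equation increases from $0$ until it reaches $\pi$.
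\end{Theorem}

(If $z$ lies on the Hopf circle through $a$, the left-hand side is understood to be $0$ at $\varphi=0$.)

\begin{proof}
We have $I=(1+n^2)Q$, as in the proof of Proposition~\ref{prop-formulas}. So the left-hand side of the equation is $\chi(\varphi)$, and $I\sqrt{1+n^2}=t$. For $\rho>0$ the claim follows from Proposition~\ref{prop-circle} and the list of shortest paths in the proof of Theorem~\ref{theorem-cut-locus}. For $\rho=0$, which includes the case $a=0$, the only geodesic from $a$ to $z$ has $n=0$ and length $(s+SC)/2$, in agreement with the formula.
\end{proof}

\begin{Remark}
Let $x_0,x_1\in\R^3$ be the images of $a,z$ under the Hopf map. Then
$$
|a|^2+|z|^2=|x_0|+|x_1|,\qquad 4\rho^2=(|x_0|+|x_1|)^2-|x_0-x_1|^2 .
$$
Thus the distance depends only on the sum of the radii, the chord and the phase $\chi_0$. This is an analogue of Lambert's theorem for the Kepler problem.
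\end{Remark}

\begin{Theorem}
\label{theorem-inj}
Let $\alpha\approx0.730$ be the positive root of the equation
$$
\sinh^2\alpha+3\alpha\tanh\alpha=2 .
$$
The injectivity radius and the conjugate radius of the metric~$(\ref{eq-metric})$ are both equal to
$$
\alpha+\sinh\alpha\cosh\alpha\approx1.749 .
$$
A point $z\in\Cut(a)$ lies at this distance from $a$ if and only if $|a|=\sinh\alpha$ and $z=-a$.
\end{Theorem}

\begin{proof}
1. Consider first a boundary point $z$ of $\Cut(a)$. Its shortest path has $n=0$, $y=\rho\in(0,1)$ and $\kappa(s)=\rho+1/\rho$. By Lemma~\ref{lemma-Pi}(1), the last equation defines a decreasing function $\rho=\rho(s)$ on $(0,\infty)$, going from $1$ to $0$. By~(\ref{eq-sQ}) and~(\ref{eq-tPhi}),
$$
d(a,z)=Q=\frac{\sinh s}{\rho(s)}-s ,
$$
and this is a strictly increasing function of $s$.

Lemma~\ref{lemma-y} gives $\cosh s\geqslant1+2\rho(s)$. This inequality means $s\geqslant s_*$, where $s_*$ is the unique value at which it is an equality. Moreover, $s=s_*$ exactly when $z$ lies on the Hopf circle through $a$, that is, when $z=-a$.

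Write $s_*=2\alpha$. Then $\rho(s_*)=\sinh^2\alpha$, and the equation $\kappa=\rho+1/\rho$ becomes $\sinh^2\alpha+3\alpha\tanh\alpha=2$. The corresponding distance is
$$
Q=\frac{s_*}2+\frac{S(C-2\rho)}2=\alpha+\sinh\alpha\cosh\alpha .
$$
The value $s_*$ does occur: for $|a|=\sinh\alpha$ and $z=-a$ we have $\rho=\sinh^2\alpha$, $C=1+2\rho=\cosh2\alpha$ and $J=0$.

2. Now let $z\in\Cut(a)$ be a point with $J(z)<0$. Replace the pair $(a,z)$ by $(\lambda a,\lambda z)$, where $0<\lambda<1$. As $\lambda\to0$, we have $\rho\to0$ and $s\to0$, so $J\to1$. Hence for some $\lambda$ the point $\lambda z$ lies on the boundary of $\Cut(\lambda a)$.

By~(\ref{eq-split}), the map $z\mapsto\lambda z$ strictly shortens every nonconstant curve, because
$$
\lambda^2(1+\lambda^2r)<1+r,\qquad \frac{\lambda^2}{1+\lambda^2r}<\frac1{1+r}.
$$
Therefore $d(a,z)>d(\lambda a,\lambda z)\geqslant\alpha+\sinh\alpha\cosh\alpha$.

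This determines the injectivity radius. The conjugate radius is never smaller than the injectivity radius, and the extremal pair of points is conjugate. So the two radii are equal.
\end{proof}

\section*{Conclusion}

For the Taub--NUT metric every geodesic with nonzero momentum along the Hopf circles is shortest exactly until it meets its mirror image. The remaining geodesics are shortest up to their first conjugate point, if they have one. The proof depends on the linear equation $\ddot w=w$, which gives global coordinates in the domain of the exponential map. The Eguchi--Hanson metric has the same reflections, but its geodesics involve elliptic functions, and we do not determine its cut locus here.

\end{document}
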